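\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\oeotl}{\textsc{Oeotl}}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\prv}{prev}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof that Homotopy, Tracing, and\\ Lemke-Howson Solutions are PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldberg, Papadimitriou and Savani proved that finding any of the Lemke-Howson solutions of a two-player game is PSPACE-complete, and that the same holds for the solutions selected by the linear tracing procedure and by the homotopy method for fixpoints. Their proof is built on the PPAD-hardness reduction for Nash equilibrium. We give a short proof that does without that reduction. We encode a reversible computation as a curve in the plane, and construct a small circuit that computes each point of the curve from any approximation to it. A continuous path of fixpoints can never leave such a curve. A single game, defined by two equations, then gives the results for both linear tracing and Lemke-Howson.
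\end{abstract}

\section{Introduction}

Nash's theorem says that every finite game has an equilibrium, but says neither how to find one nor which one to expect. One idea has long been offered in answer to both questions: begin with a problem whose solution is evident, deform it gradually into the problem of interest, and keep track of the solution. This idea underlies the Lemke-Howson algorithm \cite{LH}, the homotopy method for Brouwer fixpoints \cite{Ea}, and the tracing procedure in Harsanyi and Selten's theory of equilibrium selection \cite{HS}.

Keeping track of the solution turns out to be expensive. Lemke-Howson paths can be exponentially long \cite{SvS}, and finding an equilibrium by any method is PPAD-complete \cite{DGP,CDT}. Goldberg, Papadimitriou and Savani \cite{GPS} showed that the particular solutions selected by these three methods are PSPACE-complete to find.

Their proof has many stages. It takes from \cite{DGP} an embedding of an exponentially large graph in a colored three-dimensional grid, and interpolates the coloring over a simplicial decomposition. The resulting function is simulated by a graphical game with ``switch'' players, which is in turn simulated by a two-player game. For Lemke-Howson, two copies of that game are placed in a larger one, whose equilibria are controlled by a case analysis.

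\paragraph{Our results.}
We prove the three PSPACE-completeness results directly. The only hardness result we use is Papadimitriou's theorem on following a line in a succinctly described graph, which is also where \cite{GPS} starts. We need no coloring, simplicial decomposition or graphical game. A PPAD-hardness reduction has to control \emph{every} solution of the instance it builds. Here it is enough to control the solutions near one curve, and that is much easier.

The Lemke-Howson theorem is Theorem~\ref{thm:lh}. Its proof rests on Lemmas~\ref{lem:curve} and~\ref{lem:stay} and on Section~\ref{sec:game}. It holds for every initially dropped label, even when we are not told which label was dropped. The same game gives the theorem on linear tracing (Theorem~\ref{thm:lt}) and, with one extra strategy, its version for a uniform prior (Theorem~\ref{thm:prior}). For Brouwer fixpoints (Theorem~\ref{thm:hom}) we work in three dimensions, as \cite{GPS} does. That paper uses a starting function and a truncated interpolation suited to its gadgets, whereas we use a constant starting function and the ordinary linear homotopy.

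Several ingredients are borrowed. From \cite{GPS} we take the ideas of studying a suffix of the path, of replicating a game so that the dropped label misses a copy, and of handling a prior with a dominated strategy. Extracting bits and simulating Boolean gates arithmetically is standard \cite{DGP,CDT}, as is computing a sawtooth by repeated folding (see \cite{Te}). Overwriting a value only when it can be recomputed is the principle of reversible computation \cite{Be,YK}. An exponential clock that alternates between two copies of a circuit appears in work of Fearnley and Savani on the simplex method \cite{FS}. Mehta \cite{Me} encoded max gates exactly as the equilibrium conditions of a symmetric game; see also \cite{AV}. McLennan and Tourky \cite{MT} described the Lemke-Howson paths of imitation games, and a generalization of those games was used in \cite{SvS2} to simplify the construction of \cite{SvS}. Our contributions are the self-correcting curve of Lemma~\ref{lem:curve} and the way the game of Section~\ref{sec:game} drives its clock.

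We know of no earlier proof of the Lemke-Howson theorem other than that of \cite{GPS}. In related work, Goldberg \cite{Go} proved PSPACE-completeness for path-following in two-dimensional Sperner instances. Ghosh, Goldberg and Hollender \cite{GGH} recently gave a parsimonious PPAD-hardness reduction for two-player games, which passes through discrete Brouwer functions, generalized circuits and polymatrix games.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} defines the problems. Section~\ref{sec:hom} constructs the curve and applies it to Brouwer fixpoints. Section~\ref{sec:lt} constructs the game and applies it to linear tracing. Section~\ref{sec:prior} treats priors, and Section~\ref{sec:lh} the Lemke-Howson algorithm.

\section{Preliminaries}\label{sec:prelim}

\subsection{Homotopies}

We write $|\cdot|$ for the $L_\infty$ norm. Given continuous maps $\F_0,\F_1$ from a cube to itself, let $\F_t=(1-t)\F_0+t\F_1$. Browder's theorem \cite{Br} states that for any jointly continuous family $(\F_t)_{t\in[0,1]}$ of self-maps of a compact convex subset of Euclidean space, the set $\{(t,x):\F_t(x)=x\}$ has a connected component that meets both $t=0$ and $t=1$.

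An instance of \textsc{Browder fixpoint} consists of circuits for $\F_0$ and $\F_1$, a Lipschitz constant $\ell$ for both, the unique fixpoint $x_0$ of $\F_0$, and $\epsilon>0$. An \emph{$\epsilon$-chain} is a finite sequence of points that starts at $x_0$ and takes steps of length at most $\epsilon$, in which each point $x$ satisfies $|\F_t(x)-x|\le\epsilon$ for some $t$, with $t=1$ for the last point. The task is to find the last point of some $\epsilon$-chain.

A two-player game $\G=(A,B)$ is given by the rational payoff matrices of the row and column players. Their mixed strategies are denoted $x$ and $y$, and $e_k$ is the $k$-th pure strategy. In a \emph{starting game} $\G_0$, each player's payoff depends only on that player's own strategy, and has a unique maximizer. Let $\G_t=(1-t)\G_0+t\G$ and
\[
E=\{(t,x,y): t\in[0,1],\ (x,y)\text{ is a Nash equilibrium of }\G_t\}.
\]
The set $E$ is compact and has exactly one point with $t=0$. \textsc{Linear tracing} asks for a point with $t=1$ that is joined to it by a path in $E$.

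\subsection{\textsc{Other end of this line}}

Two Boolean circuits $S$ and $P$, each with $n$ inputs and $n$ outputs, define a graph on $\{0,\dots,2^n-1\}$ whose arcs are the pairs $(u,v)$ with $S(u)=v$ and $P(v)=u$. Suppose that $0$ has an outgoing arc and no incoming arc. The problem \oeotl\ asks for the last vertex of the path that starts at $0$.

\begin{theorem}[Papadimitriou \cite{Pa}]
\oeotl\ is PSPACE-complete.
\end{theorem}

To prove a search problem PSPACE-complete, we show that some solution can be found in polynomial space, and give a polynomial-time reduction under which \emph{every} solution yields the answer to \oeotl. For membership we use Savitch's theorem \cite{Sa} in the following form: reachability is decidable in polynomial space in a graph whose vertices have polynomial-length names and whose edges can be recognized in polynomial time.

\subsection{Our Approach}

We use the degree of freedom in a homotopy as a clock. Two real registers hold consecutive vertices $u_j$ of the line. While one register holds $u_j$, the other slides from $u_{j-1}$ to $u_{j+1}$, and then they exchange roles. The resting register contains an integer, so a small error in it can be rounded away. Both ends of the slide can be computed from that integer, using $P$ and $S$. Hence the time and the approximate contents of the registers determine their exact contents. The intended trajectory is therefore a branch of fixpoints with no other fixpoints nearby, and a path that starts on it stays on it, however the clock moves back and forth.

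In a game, the clock is the probability of one pure strategy. We arrange that this probability is zero where the path starts and is large in every equilibrium.

\section{The Homotopy Method}\label{sec:hom}

\subsection{Definitions and notation}

Write $a^+=\max(a,0)$, and let $\tr a=a^+-(a-1)^+$ be the truncation of $a$ to $[0,1]$.

\begin{definition}
A \emph{linear circuit} has real inputs and a sequence of gates. Each gate computes $L^+$, where $L$ is a rational affine function of the inputs and the earlier gates. Some gates are designated as outputs.
\end{definition}

Such a circuit computes a continuous function. It can compute truncations, absolute values $|a|=a^++(-a)^+$, and minima $\min(a,b)=a-(a-b)^+$ of nonnegative numbers.

\subsection{Implementing the line as a self-correcting curve}

\begin{lemma}\label{lem:curve}
Given an instance of \oeotl, let $M=2^{3n+1}$. There are an $M$-Lipschitz curve $\gamma:\R\to[0,M]^2$ and a linear circuit $\Phi:\R^2\times\R\to[0,M]^2$, the latter constructible in polynomial time, such that:
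\begin{enumerate}
\item[(a)] if $s\le0$, then $\gamma(s)=0$ and $\Phi(z,s)=0$ for all $z$;
\item[(b)] if $s\ge1$, then $\gamma(s)=\gamma(1)$, an integer point whose first coordinate modulo $2^n$ is the answer to the instance;
\item[(c)] if $|z-\gamma(s)|\le\frac14$, then $\Phi(z,s)=\gamma(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The curve.} Let $0=u_0,u_1,\dots,u_m$ be the line, so $1\le m<2^n$. Pad it to a known length by setting $u_j=u_m+(j-m)2^n$ for $m<j\le2^n$, and put $u_{-1}=0$. All these numbers lie in $[0,4^n)$. Define
\[
\nxt(u)=\begin{cases}S(u)&\text{if $u<2^n$ has an outgoing arc,}\\ u+2^n&\text{otherwise,}\end{cases}
\qquad
\prv(u)=\begin{cases}0&\text{if }u=0,\\ P(u)&\text{if }0<u<2^n,\\ u-2^n&\text{otherwise.}\end{cases}
\]
Then $\nxt(u_j)=u_{j+1}$ for $0\le j<2^n$, and $\prv(u_j)=u_{j-1}$ for $0\le j\le2^n$. Let $T=2^{n+1}$, and define points $p_0,\dots,p_T$ by the following table.
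\[
\begin{array}{c|c|c|c}
q&p_q&\text{key coordinate}&p_q\text{ in terms of its key coordinate }u\\ \hline
4j&(u_{2j},\,u_{2j-1})&\text{first}&(u,\,\prv(u))\\
4j+1&(u_{2j},\,u_{2j+1})&\text{first}&(u,\,\nxt(u))\\
4j+2&(u_{2j},\,u_{2j+1})&\text{second}&(\prv(u),\,u)\\
4j+3&(u_{2j+2},\,u_{2j+1})&\text{second}&(\nxt(u),\,u)
\end{array}
\]
By inspection, $p_q$ agrees in its key coordinate with its neighbors $p_{q-1}$ and $p_{q+1}$, where these exist. Let $\gamma$ join the points by straight segments: writing $\tau=T\tr s$, put
\begin{equation}\label{eq:gamma}
\gamma(s)=\sum_{q=0}^{T}(1-|\tau-q|)^+\,p_q .
\end{equation}
This curve has Lipschitz constant at most $T4^n=M$. Since $p_0=0$, its coordinates lie in $[0,M\tr s]$. The first coordinate of $p_T$ is $u_{2^n}$, which gives (b).

\smallskip
\emph{The circuit.} For each row $r\in\{0,1,2,3\}$ of the table, the circuit computes a weight and a candidate point. The weight is
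\[
\lambda_r=(1-\dist(\tau,r+4\Z))^+ .
\]
To obtain it, start with $a=|\tau-r|\in[0,T]$, and replace $a$ by $|a-2^i|$ for $i=n,n-1,\dots,2$. Each step halves the range of $a$ and preserves its distance to $4\Z$. At the end $a\in[0,4]$, and $\lambda_r=(1-a)^++(a-3)^+$.

For the candidate, let $\zeta$ be the coordinate of $z$ that is key in row $r$. For $i=2n-1,\dots,0$ compute
\[
b_i=\Big\langle 2\Big(\zeta-2^i-\sum_{j>i}2^jb_j\Big)+\tfrac32\Big\rangle .
\]
If $\zeta$ is within $\frac14$ of an integer $u\in[0,4^n)$, these are the bits of $u$. Indeed, by induction, the expression in parentheses is at least $-\frac14$ when bit $i$ is $1$, and at most $-\frac34$ when it is $0$. Feed the $b_i$ to a Boolean circuit for the last column of row $r$, using $1-a$ for negation and $\min$ for conjunction. Let $c_{r,h,i}$ be its output for bit $i$ of coordinate $h$. These outputs lie in $[0,1]$ for every $z$. Finally, for $h=1,2$, set
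\begin{equation}\label{eq:phi}
\Phi_h(z,s)=\min\Big(M\tr s,\ \sum_{r=0}^3\sum_{i=0}^{2n-1}2^i\min(\lambda_r,c_{r,h,i})\Big).
\end{equation}
This circuit has polynomial size and takes values in $[0,M]^2$, and (a) holds.

\smallskip
\emph{Proof of (c).} Suppose $|z-\gamma(s)|\le\frac14$. A row with $\lambda_r=0$ contributes nothing to the sum in \eqref{eq:phi}. If $\lambda_r>0$, then $\lambda_r=1-|\tau-q|$ for a unique $q\equiv r\pmod 4$, and $0\le q\le T$. The point $\gamma(s)$ then lies on a segment joining $p_q$ to a neighbor, so it agrees with $p_q$ in the key coordinate. Hence the $b_i$ are correct, the $c_{r,h,i}$ are the bits of $p_q$, and row $r$ contributes $\lambda_rp_q$. The sum in \eqref{eq:phi} is therefore coordinate $h$ of \eqref{eq:gamma}, which is at most $M\tr s$.
\end{proof}

\begin{lemma}\label{lem:stay}
Let $Z$ be a connected set of pairs $(z,s)$ with $z=\Phi(z,s)$, and suppose that $s=0$ somewhere in $Z$. Then $z=\gamma(s)$ throughout $Z$.
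\end{lemma}

\begin{proof}
The continuous function $|z-\gamma(s)|$ vanishes somewhere on $Z$ by (a). It takes no value in $(0,\frac14]$ on $Z$ by (c).
\end{proof}

\subsection{The reduction to \textsc{Browder fixpoint}}

This subsection is not needed for the results on games.

\begin{theorem}\label{thm:hom}
\textsc{Browder fixpoint} is PSPACE-complete, even on $[0,1]^3$ with $\F_0$ identically $0$ and $\F_1$ given by a linear circuit.
\end{theorem}

\begin{proof}
For membership, note that $\F_t(x)-x$ is $(\ell+2)$-Lipschitz in $(t,x)$. Rounding the component given by Browder's theorem to a grid of spacing at most $\epsilon/(\ell+2)$ shows that some $\epsilon$-chain runs through adjacent grid points. Savitch's theorem finds the end of such a chain.

For hardness, we let the third coordinate be the clock, and run the whole computation while $t$ is close to $1$. For $v\in[0,1]^2$ and $w\in[0,1]$, put
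\[
\sigma(w)=1-16M(1-w),\qquad \F_1(v,w)=\big(\Phi(Mv,\sigma(w))/M,\ 1\big),\qquad \epsilon=\frac1{200M^2}.
\]
Here $\F_t=t\F_1$. The error $D(v,w)=|Mv-\gamma(\sigma(w))|$ is $17M^2$-Lipschitz, so a step of length $\epsilon$ changes it by less than $\frac18$.

We claim that $D\le\frac18$ along any $\epsilon$-chain. At the origin $D=0$. If the claim holds at one point, then the next point $(v,w)$ has $D\le\frac14$, so Lemma~\ref{lem:curve}(c) applies to it. Writing $s=\sigma(w)$, we get $|Mv-t\gamma(s)|\le M\epsilon$ and $|w-t|\le\epsilon$ for some $t$. Either $\gamma(s)=0$, or $s>0$ and hence $1-t\le\frac1{16M}+\epsilon$. In both cases
\[
D(v,w)\le M\epsilon+(1-t)|\gamma(s)|\le 2M\epsilon+\tfrac1{16}\le\tfrac18 ,
\]
which proves the claim. The last point has $w\ge1-\epsilon$, so $|Mv-\gamma(1)|=D(v,1)\le\frac14$. Rounding $Mv$ gives $\gamma(1)$, and with it the answer to \oeotl.
\end{proof}

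The Lipschitz constant $\ell\ge1$ is obtained gate by gate. It can be reduced to $2$ by replacing each $\F_t(x)$ with $x+(\F_t(x)-x)/\ell$ and $\epsilon$ with $\epsilon/\ell$, since every chain for the new instance is a chain for the old one.

The exact path is also easy to describe. By Lemma~\ref{lem:curve}(c), the only fixpoint of $\F_t$ with $D\le\frac14$ is $(t\gamma(\sigma(t))/M,\,t)$, and it has $D\le\frac1{16}$. These points therefore make up the whole component of the origin. Thus the exact path is monotone in $t$, and it is PSPACE-hard to locate its endpoint $(\gamma(1)/M,1)$ to within $1/(4M)$.

\section{Linear Tracing}\label{sec:lt}

\begin{theorem}\label{thm:lt}
\textsc{Linear tracing} is PSPACE-complete for two players, even when $\G_0$ pays each player $1$ for the first strategy and $0$ for the others.
\end{theorem}

After proving membership, we construct a game for which a whole class of paths have hard endpoints. The class includes the tracing paths and, as Section~\ref{sec:lh} shows, the Lemke-Howson paths.

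\subsection{Membership of PSPACE}

Let $\G=(A,B)$, and let $a$ and $b$ be the players' payoff vectors in $\G_0$. The map $(t,x,y)\mapsto(t,\xi,\eta)=(t,tx,ty)$ is continuous and injective on the compact set $E$, so it is a homeomorphism onto its image. The image is a union of polytopes, one for each nonempty set $U$ of rows and nonempty set $V$ of columns. Their constraints say that $0\le t\le 1$; that $\xi,\eta\ge0$ each sum to $t$ and are supported on $U$ and $V$; that every index in $U$ maximizes $(1-t)a+A\eta$; and that every index in $V$ maximizes $(1-t)b+B^\top\xi$.

Linear programming decides whether two of these polytopes meet. By Savitch's theorem we can find one that is reachable from the starting point and meets $t=1$. Such a polytope exists by Browder's theorem, applied to Nash's fixpoint map for $\G_t$.

\subsection{From the circuit to a two-player game}\label{sec:game}

\begin{definition}\label{def:path}
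Consider a game in which both players have the same strategy set, and let $k$ be a strategy. A \emph{$k$-path} is a continuous path $(x(\theta),y(\theta))$, $\theta\in[0,1]$, of mixed-strategy profiles such that:
\begin{enumerate}
\item[(i)] $y(0)=e_k$;
\item[(ii)] for every $\theta$, any strategy other than $k$ that a player uses is a best response for that player;
\item[(iii)] $(x(1),y(1))$ is a Nash equilibrium.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:game}
From an instance of \oeotl\ one can construct in polynomial time a game $\G$ such that the answer can be computed in polynomial time from the endpoint of any $k$-path, for any $k$, without knowing $k$.
\end{proposition}

First we write $z=\Phi(z,s)$ as a system of gate equations. Let $(g_1,g_2)$ stand for $z$, and let $g_3,\dots,g_{N-2}$ be the gates of $\Phi$, in order. Feed the outputs $\Phi_1,\Phi_2$ back to the inputs by
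\[
g_{N-1}=(M-\Phi_1)^+,\quad g_N=(M-\Phi_2)^+,\quad g_1=(M-g_{N-1})^+,\quad g_2=(M-g_N)^+ .
\]
Altogether we have a system
\begin{equation}\label{eq:system}
g_i=L_i(g,s)^+\qquad(1\le i\le N)
\end{equation}
with each $L_i$ affine. Since $\Phi$ takes values in $[0,M]^2$, every solution has $z=\Phi(z,s)$. Let $C\ge M$ be an integer that bounds, for each $L_i$, the sum of the absolute values of its coefficients and constant term. Put $K=NC^N$, a number with polynomially many bits.

\begin{observation}\label{obs:bound}
If $0\le s\le4$ and $0\le g_i\le L_i(g,s)^+$ for all $i$, then $\sum_ig_i\le K$.
\end{observation}

Indeed, $s,g_1,g_2\le M\le C$. For $i\ge3$ the function $L_i$ involves only $s$ and earlier variables, so $g_i\le C^i$ by induction.

\medskip
Now we define $\G=(A,I)$, where $I$ is the identity matrix. Each player has three \emph{blocks} of strategies. Block $\beta\in\{1,2,3\}$ consists of a \emph{clock strategy} $(\beta,0)$ and \emph{gate strategies} $(\beta,1),\dots,(\beta,N)$. A mixed strategy $y$ of the column player assigns to block $\beta$ the values
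\[
s^\beta=4\,y_{\beta,0},\qquad g^\beta_i=12K\,y_{\beta,i}\quad(1\le i\le N).
\]
The row player's payoffs against $y$ are
\begin{equation}\label{eq:payoff}
(Ay)_{\beta,0}=-s^\beta,\qquad (Ay)_{\beta,i}=-s^\beta+L_i(g^\beta,s^\beta)-g^\beta_i\quad(1\le i\le N).
\end{equation}
The right-hand sides are affine in $y$, so they do define a matrix $A$: its columns are their values at the pure strategies.

\begin{proof}[Proof of Proposition~\ref{prop:game}]
Fix a $k$-path. At a point $(x,y)$ of the path, call a strategy $j$ \emph{optimal} if it maximizes $(Ay)_j$.

\emph{Step 1: if $y_j>0$ and $j\ne k$, then $j$ is optimal.} By (ii) for the column player, $x_j$ is a largest entry of $x$, so $x_j>0$. By (ii) for the row player, $j$ is optimal. At $\theta=1$ the same argument also covers $j=k$, by (iii).

\emph{Step 2: at $\theta=1$, every block has $s^\beta\ge1$.} If $g_i^\beta>0$, then $(\beta,i)$ is optimal and so pays at least as much as $(\beta,0)$. By \eqref{eq:payoff}, this means $g^\beta_i\le L_i(g^\beta,s^\beta)$. Observation~\ref{obs:bound} therefore applies to each block, and $y$ gives the gate strategies total probability at most $3K/(12K)=\frac14$. Hence some clock strategy has probability at least $\frac14$. It is optimal and pays at most $-1$. So every clock strategy pays at most $-1$, as claimed.

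\emph{Step 3: a block $\beta$ that does not contain $k$ ends with $(g_1^\beta,g_2^\beta)=\gamma(1)$.} By (i), $s^\beta=0$ at $\theta=0$. Let $\theta_0$ be the last time at which $s^\beta=0$; by Step~2, $\theta_0<1$. For $\theta>\theta_0$ the strategy $(\beta,0)$ is optimal, by Step~1. Comparing it with $(\beta,i)$ in \eqref{eq:payoff} gives $g_i^\beta\ge L_i(g^\beta,s^\beta)$, with equality if $g_i^\beta>0$, again by Step~1. Since $g^\beta_i\ge0$, this says exactly that $(g^\beta,s^\beta)$ solves \eqref{eq:system}. By continuity it also does so at $\theta_0$. Lemma~\ref{lem:stay} now gives $(g_1^\beta,g_2^\beta)=\gamma(s^\beta)$ on all of $[\theta_0,1]$. At $\theta=1$ this point is $\gamma(1)$, by Step~2 and Lemma~\ref{lem:curve}(b).

Two of the three blocks do not contain $k$. So the majority value among $g_1^1,g_1^2,g_1^3$ at the endpoint, reduced modulo $2^n$, is the answer.
\end{proof}

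\begin{proof}[Proof of Theorem~\ref{thm:lt}]
Number the strategies of $\G$ as $1,\dots,d$, in the same way for both players, and take any path in $E$ from $t=0$ to $t=1$. When $t=0$, both players use only strategy $1$. When $t>0$, the game $\G_t$ is a positive multiple of $\G$ with a nonnegative bonus for strategy $1$, so any other strategy that is a best response in $\G_t$ is also one in $\G$. The profiles along the path thus form a $1$-path, and Proposition~\ref{prop:game} applies.
\end{proof}

\section{From Linear Tracing to Homotopies with a Prior}\label{sec:prior}

Harsanyi and Selten derive the starting game from a \emph{prior}, which is a mixed-strategy profile $\pi$. In $\G_0$, each strategy earns what it would earn in $\G$ against $\pi$. The resulting homotopy underlies the algorithms of Herings and van den Elzen \cite{HE} and of Herings and Peeters \cite{HP}. The homotopy of van den Elzen and Talman \cite{ET} instead follows equilibria of $\G$ with the players restricted to profiles of the form $(1-t)\pi+t(x,y)$. As usual, we consider games in which the best responses to $\pi$ are unique.

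\begin{theorem}\label{thm:prior}
For both homotopies, with the uniform prior, it is PSPACE-complete to find an equilibrium that is connected to the starting point.
\end{theorem}

\begin{proof}
For $t>0$, the profile $(1-t)\pi+t(x,y)$ is an equilibrium of the restricted game exactly when $(t,x,y)\in E$. Each homotopy has a single point with $t=0$. So the two compact solution sets are related by a continuous bijection that is the identity at $t=1$, and they select the same equilibria. Membership was shown in Section~\ref{sec:lt}.

For hardness we use the device of \cite{GPS}. Take the game of Proposition~\ref{prop:game} and give each player an extra strategy $\star$. Choose the payoff of each old strategy $j$ against $\star$ so that the payoffs of $j$, summed over all opposing strategies, total $1$ if $j=1$ and $0$ otherwise. Let $\star$ itself earn a constant that is below all other payoffs. Then $\star$ is strictly dominated in every $\G_t$ and can be deleted. What remains is the homotopy of Theorem~\ref{thm:lt} with the starting payoff $1$ replaced by $1/(d+1)$, and the same proof applies.
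\end{proof}

\section{From Linear Tracing to Lemke-Howson Solutions}\label{sec:lh}

We recall the algorithm \cite{LH}; see \cite{vS} for an exposition. Add a constant to make all payoffs of the game $(A,B)$ positive, which changes no best response. Consider the polytope
\[
\{(\xi,\eta):\ \xi\ge0,\ \eta\ge0,\ A\eta\le\mathbf 1,\ B^\top\xi\le\mathbf 1\}.
\]
Each pure strategy, or \emph{label}, has a complementarity condition. For row $i$ it says that $\xi_i=0$ or $(A\eta)_i=1$. For column $j$ it says that $\eta_j=0$ or $(B^\top\xi)_j=1$. The algorithm drops one label, starts at the origin, and pivots along edges on which the conditions of all other labels hold. It stops at a vertex with $\xi\ne0$ and $\eta\ne0$ at which every condition holds. Its output is the equilibrium obtained by normalizing $\xi$ and $\eta$ to probability vectors. In a degenerate game, breaking ties lexicographically guarantees termination.

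\begin{theorem}\label{thm:lh}
Given a two-player game, it is PSPACE-complete to find an equilibrium that the Lemke-Howson algorithm outputs for some choice of dropped label.
\end{theorem}

\begin{proof}
The algorithm stores only its current basis, so it runs in polynomial space. For hardness, run it on the game of Proposition~\ref{prop:game}, dropping either row $k$ or column $k$. It suffices to show that the output is the endpoint of a $k$-path.

Let $Q$ be the last point of the algorithm's polygonal path at which $\xi=0$ or $\eta=0$. When one of these vectors is zero, the complementarity conditions force every variable to vanish except that of the dropped label. The same is true near the origin, where no payoff constraint is tight. So $Q$ is not the origin, and the variable of the dropped label is its only nonzero coordinate.

After $Q$, normalize $(\xi,\eta)$ to a profile $(x,y)$. On the segment leaving $Q$, the vector that was zero grows linearly, so its normalization is constant. Hence $(x,y)$ extends continuously to $Q$. A tight payoff constraint identifies a best response, so condition (ii) of Definition~\ref{def:path} holds after $Q$, and by continuity at $Q$. Condition (iii) holds at the output.

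It remains to check (i) at $Q$. If column $k$ was dropped, then $y=e_k$. If row $k$ was dropped, then $x=e_k$. The column player's only best response is then $k$, so (ii) again gives $y=e_k$.
\end{proof}

The hardness argument does not depend on how ties are broken. It also extends to nondegenerate games. Replace the right-hand side of the $i$-th payoff constraint by $1+\delta^i$, which amounts to rescaling the rows of $A$ and the columns of $B$. By Cramer's rule, for a sufficiently small $\delta>0$ with polynomially many bits, the new game is nondegenerate and its pivots are the lexicographic pivots of the old one. The support of a Lemke-Howson solution of the new game identifies the final basis, and hence a Lemke-Howson solution of the old game.

\section{Discussion and Open Problems}

Goldberg, Papadimitriou and Savani ask for general classes of path-following algorithms whose outputs are PSPACE-hard. Proposition~\ref{prop:game} supplies one for two-player games: all methods that trace a $k$-path, whatever rule they use to choose $k$ or to move along the path.

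Our clock fits exponentially many steps into a bounded interval, so the payoffs have polynomially many bits but exponential magnitude. We have not reproved the supplementary results of \cite{GPS} on inverse-polynomial error, on tracing approximate equilibria, or on exponentially many reversals of $t$. It would be interesting to know whether an equally short argument works with inverse-polynomial error, or for Lemke-Howson on games with payoffs in $\{0,1\}$.

\end{document}
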